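\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\Dt{\partial_t}
\def\Nx{\nabla}
\def\eb{\varepsilon}
\def\divv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\A{\mathcal A}
\def\K{\mathcal K}
\def\D{\mathcal D}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Boundary regularity in plasticity with hardening]
{Strong solutions up to the boundary in elasto-plasticity with hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elasto-plasticity, hardening, boundary regularity, nonlinear localization}
\subjclass[2020]{74C05, 35B65, 35Q74, 49J40}

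\begin{document}

\begin{abstract}
We show that weak solutions of quasi-static elasto-plasticity with hardening in a smooth bounded domain are strong up to the boundary: the gradient of the stress lies in $L^r(\Omega)$ for all $r<4/3$. In addition, the stress has $3/4-\eb$ and the stress rate has $2/5-\eb$ derivatives in $L^2(\Omega)$; the best exponents known before were $3/5$ and $1/5$. The results hold in every dimension, for general convex yield sets, for kinematic and isotropic hardening, and for displacement and traction boundary conditions. The proof uses the nonlinear localization technique together with a new boundary layer estimate for the strain rate.
\end{abstract}
\maketitle

\section{Introduction}\label{s0}

This paper deals with the equations of quasi-static elasto-plasticity with hardening, written in terms of the generalized stress $U=(\sigma,\chi)$:
\begin{equation}\label{0.eq}
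\begin{cases}
\A\Dt U+N_\K(U)\ni(e(v),0),\quad -\divv\sigma=f,\\
v\big|_{\Gamma_D}=v_D,\quad \sigma\nu\big|_{\Gamma_N}=g,\quad U\big|_{t=0}=U_0.
\end{cases}
\end{equation}
The domain $\Omega\subset\R^n$, $n\ge2$, is bounded and has a $C^\infty$ boundary with outer normal $\nu$. The boundary is the disjoint union of $\Gamma_D$ and $\Gamma_N$, each of which is a (possibly empty) union of its connected components. The unknowns are the velocity $v=\Dt u$, the stress $\sigma$ with values in the space $\mathbb S$ of symmetric matrices, and the hardening variable $\chi$ with values in $\R^N$. Further, $e(v)=\frac12(\Nx v+\Nx v^T)$, $\A$ is a constant symmetric positive definite operator on $\mathbb S\times\R^N$, the yield set $\K\subset\mathbb S\times\R^N$ is closed and convex, and $N_\K(U)$ is its normal cone at $U$.

These equations describe small irreversible deformations of metals, see \cite{HR,J}. There are two basic examples. The first is linear \emph{kinematic} hardening,
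\begin{equation}\label{0.kin}
\sigma=\mathbb C(e(u)-Bz),\quad \Dt z\in N_K(B^T\sigma-Lz),
\end{equation}
where $\mathbb C$ and $L$ are symmetric and positive definite, $B:\R^N\to\mathbb S$ is linear, and $K\subset\R^N$ is any closed convex set (von Mises, Tresca, etc.). The second is von Mises plasticity with \emph{isotropic} hardening,
\begin{equation}\label{0.iso}
\begin{cases}
\sigma=\mathbb C(e(u)-p),\quad \Dt p=\lambda\sigma^D/|\sigma^D|,\quad \Dt\chi=H\lambda,\\
\lambda\ge0,\quad |\sigma^D|\le\kappa+\chi,\quad \lambda(|\sigma^D|-\kappa-\chi)=0,
\end{cases}
\end{equation}
where $\kappa,H>0$ and $\sigma^D$ is the trace-free part of $\sigma$.

For these models, existence and uniqueness of weak solutions are classical \cite{HR,J}, and $U$ is known to belong to $H^1$ in the interior \cite{S}. Regularity up to the boundary, which is needed in the error analysis of finite element methods, has been the subject of a series of papers. Alber and Nesenenko \cite{AN} obtained $U\in H^{1/3-\eb}(\Omega)$. Knees \cite{Kn} improved this to $H^{1/2-\eb}(\Omega)$ for \eqref{0.kin} with a general set $K$. For the von Mises models, Frehse and L\"obach \cite{FL} passed slightly beyond $1/2$. The strongest result known to us is due to Bul\'\i\v cek, Frehse and Specovius-Neugebauer \cite{BFS}. They obtain, essentially, $3/5$ of a derivative for $U$ and $1/5$ for $\Dt U$ in the normal direction; for isotropic hardening near a traction boundary their exponents are smaller and depend on $n$. The optimal boundary regularity is stated there as an open problem. As far as we know, it was not even known whether $\Nx\sigma$ is integrable up to the boundary.

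Our main aim is to answer the last question affirmatively and to improve all of the above exponents. The only structural assumption is the hardening condition
\begin{equation}\label{0.hard}
|\pi|\le C_0|\mu|\quad\text{for all }(\pi,\mu)\in N_\K(Y),\ Y\in\K,
\end{equation}
which holds for both \eqref{0.kin} and \eqref{0.iso}, see Section \ref{s3}. We assume that
\begin{equation}\label{0.data}
\begin{aligned}
&f\in W^{2,1}(0,T;H^1(\Omega)),&& g\in W^{2,1}(0,T;H^{3/2}(\Gamma_N)),\\
&v_D\in W^{1,1}(0,T;H^{3/2}(\Gamma_D)),&& U_0\in H^1(\Omega)
\end{aligned}
\end{equation}
(this is more than \cite{Kn} requires), and prove in Theorem \ref{Th.main} that
\begin{equation}\label{0.main}
\begin{gathered}
U\in L^\infty(0,T;W^{1,r}(\Omega)\cap H^{s}(\Omega)),\quad r<\tfrac43,\ \ s<\tfrac34,\\
\Dt U\in L^2(0,T;H^{s}(\Omega)),\quad s<\tfrac25.
\end{gathered}
\end{equation}
As a consequence, the second derivatives of the displacement are integrable over $\Omega$ in both models. We do not reach $U\in H^1(\Omega)$, and we do not claim that the exponents in \eqref{0.main} are optimal.

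The method is taken from the work of Kalantarov and Zelik \cite{KZ2} (see also \cite{KZ1}) on the Stokes system with a monotone nonlinearity of arbitrary growth. Their nonlinear localization technique has three stages. One first differentiates along vector fields tangent to the boundary, which preserves both the monotonicity and the boundary conditions. One then uses the equations and anisotropic trace inequalities to turn the tangential information into control of the dangerous lower order quantities. Only after that does one differentiate in the normal direction.

In our problem, the last stage produces the flux term
$$
\frac1\rho\int_0^T\int_{\{\dist(x,\partial\Omega)<\rho\}}|\Nx(\sigma\nu)|\,|\Nx v|\,dx\,dt.
$$
The factor $\Nx(\sigma\nu)$ is bounded in $L^2$ by the first stage. The new ingredient is the second stage: we show that $\Nx v$ cannot concentrate at the boundary, its $L^2$-norm in the layer of width $\rho$ being $O(\rho^{1/2-\eb})$. This is almost the rate for a smooth function, and it requires no normal regularity of $\Dt U$. The estimates of the first stage are essentially known: see \cite{AN,Kn,FL} for the tangential derivatives of $U$, and \cite{FS,BFS} for the half derivative of $\Dt U$. We prove them here because we need them for curved boundaries and general $\K$.

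Section \ref{s1} contains the a priori estimates in time and in the tangential directions. The boundary layer estimate and the main theorem are proved in Section \ref{s2}. In Section \ref{s3} we apply them to the models \eqref{0.kin} and \eqref{0.iso}. The linear weighted inequality behind the boundary layer estimate is proved in the Appendix.

\section{A priori estimates}\label{s1}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product in $L^2(\Omega)$, and set
$$
Q:=\Omega\times(0,T),\quad |Y|_\A^2:=\A Y\cdot Y,\quad V:=\{\varphi\in H^1(\Omega;\R^n):\ \varphi|_{\Gamma_D}=0\}.
$$
Let $d(x):=\dist(x,\partial\Omega)$ and $\Omega_\rho:=\{x\in\Omega:\ d(x)>\rho\}$. We fix $\rho_0\in(0,1)$ and $\tilde d\in C^\infty(\bar\Omega)$ such that $\tilde d=d$ in $\Omega\setminus\Omega_{2\rho_0}$. Assumptions \eqref{0.hard} and \eqref{0.data} are in force throughout. Constants $C$ may depend on the data, but not on $t$ or on the parameters $h,\theta,\rho,\delta$ introduced below.

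\begin{definition}\label{Def.weak}
A pair $U\in H^1(0,T;L^2(\Omega))$, $v\in L^2(0,T;H^1(\Omega))$ is a weak solution of \eqref{0.eq} if $U(0)=U_0$, $v|_{\Gamma_D}=v_D$,
$$
(\sigma,e(\varphi))=(f,\varphi)+\int_{\Gamma_N}g\cdot\varphi\,dS\quad\text{for all }\varphi\in V,\ t\in[0,T],
$$
and, almost everywhere in $Q$,
\begin{equation}\label{1.flow}
U\in\K,\qquad \Lambda:=(e(v),0)-\A\Dt U\in N_\K(U).
\end{equation}
If $\Gamma_D=\emptyset$, we normalize $v(t)$ to be orthogonal to the rigid motions.
\end{definition}

From now on, $(U,v)$ is a given weak solution. Solving a linear elasticity problem with the loads $f,g$ and extending $v_D$ into $\Omega$, we find
$$
\sigma_*\in W^{2,1}(0,T;H^2(\Omega)),\qquad v_*\in W^{1,1}(0,T;H^2(\Omega))
$$
such that
\begin{equation}\label{1.orth}
w:=v-v_*\in V,\qquad (\sigma-\sigma_*,e(\varphi))=0\quad\text{for all }\varphi\in V
\end{equation}
(we take $v_*=0$ if $\Gamma_D=\emptyset$). We extend $U$, $\sigma_*$ and $f$ to $t>T$ by their values at $t=T$. The first lemma is the usual energy estimate.

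\begin{lemma}\label{Lem.en}
Almost everywhere in $Q$,
\begin{equation}\label{1.point}
\Lambda\cdot\Dt U=0,\qquad |\Dt U|\le C|e(v)|,\qquad |e(v)|^2\le C\,\Dt\sigma:e(v).
\end{equation}
Moreover, $\|U(t)\|+\|\Dt U(t)\|+\|v(t)\|_{H^1}\le C$ for almost all $t$.
\end{lemma}
\begin{proof}
For almost every $x$, the curve $U(x,\cdot)$ is absolutely continuous and lies in $\K$. Hence $\Lambda(x,t)\cdot(U(x,t')-U(x,t))\le0$ for all $t'$. Letting $t'\to t$ from both sides, we get $\Lambda\cdot\Dt U=0$, that is,
$$
|\Dt U|_\A^2=\Dt\sigma:e(v).
$$
This gives $|\Dt U|\le C|e(v)|$. Write $\Lambda=(\pi,\mu)$. By \eqref{1.flow}, we have $|\mu|+|e(v)-\pi|\le C|\Dt U|$. So $|e(v)|\le C|\Dt U|$ by \eqref{0.hard}, and \eqref{1.point} follows. Finally, by \eqref{1.orth},
$$
\|e(v)\|^2\le C(\Dt\sigma,e(v))=C(\Dt\sigma,e(v_*))+C(\Dt\sigma_*,e(w))\le C(1+\|e(v)\|),
$$
and it remains to use the Korn inequality.
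\end{proof}

Next we estimate the time increments of $\Dt U$. For $\theta>0$, put
$$
\Dt^\theta U(t):=\frac{U(t+\theta)-U(t)}\theta,\qquad R_\theta:=-\Lambda\cdot\Dt^\theta U+|\Dt^\theta U-\Dt U|_\A^2 .
$$
Both terms in $R_\theta$ are nonnegative, since $\Lambda\in N_\K(U)$. By the Jensen inequality,
\begin{equation}\label{1.jen}
\int_0^T|\Dt^\theta U|_\A^2\,dt\le\int_0^T|\Dt U|_\A^2\,dt\quad\text{for almost all }x\in\Omega.
\end{equation}

\begin{lemma}\label{Lem.time}
For every $\theta>0$, we have $\int_QR_\theta\,dx\,dt\le C\theta$.
\end{lemma}
\begin{proof}
We multiply the definition of $\Lambda$ by $\Dt^\theta U-\Dt U$ and use $\Lambda\cdot\Dt U=0$. This gives
$$
-\Lambda\cdot\Dt^\theta U+\tfrac12|\Dt^\theta U-\Dt U|_\A^2=\tfrac12\big(|\Dt^\theta U|_\A^2-|\Dt U|_\A^2\big)-(\Dt^\theta\sigma-\Dt\sigma):e(v).
$$
Therefore, by \eqref{1.jen} and \eqref{1.orth},
$$
\frac12\int_QR_\theta\le-\int_0^T(\Dt^\theta\sigma-\Dt\sigma,e(v_*))\,dt-\int_0^T(\Dt^\theta\sigma_*-\Dt\sigma_*,e(w))\,dt.
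$$
The last integral is $O(\theta)$, because $\Dt\sigma_*$ has bounded variation on $[0,\infty)$ with values in $L^2(\Omega)$ and $\|e(w)\|\le C$. In the other integral, $\Dt^\theta\sigma-\Dt\sigma$ is the time derivative of the function $\frac1\theta\int_t^{t+\theta}\sigma\,dt'-\sigma(t)$, whose $L^2(\Omega)$-norm is at most $C\theta$ by Lemma \ref{Lem.en}. Integrating by parts in time, we see that this integral is also $O(\theta)$.
\end{proof}

The monotonicity of $N_\K$ enters through the following comparison of the solution at two different points.

\begin{lemma}\label{Lem.comp}
Let $\Phi$ be a volume preserving diffeomorphism of an open set $\Omega'\subset\Omega$ onto a subset of $\Omega$, and let $D\varphi:=\varphi\circ\Phi-\varphi$. Then $\D:=D\Lambda\cdot DU\ge0$ and, almost everywhere in $\Omega'\times(0,T)$,
\begin{align}
\tfrac12\Dt|DU|_\A^2+\D&=D\sigma:De(v),\label{1.comp1}\\
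\tfrac12|D\Dt U|_\A^2&\le D\Dt^\theta\sigma:De(v)+\theta^{-1}\D+R_\theta+R_\theta\circ\Phi.\label{1.comp2}
\end{align}
\end{lemma}
\begin{proof}
The inequality $\D\ge0$ is the monotonicity of $N_\K$. By \eqref{1.flow},
$$
\A D\Dt U+D\Lambda=(De(v),0),
$$
and multiplication by $DU$ gives \eqref{1.comp1}. To get \eqref{1.comp2}, we multiply by $D\Dt^\theta U$ instead. Let the indices $1$ and $2$ refer to the points $x$ and $\Phi(x)$. First,
$$
\A D\Dt U\cdot D\Dt^\theta U\ge\tfrac12|D\Dt U|_\A^2-\sum_{i=1}^2|\Dt^\theta U_i-\Dt U_i|_\A^2.
$$
Second, $U_2(t+\theta)\in\K$ implies $\Lambda_1\cdot\Dt^\theta U_2\le\theta^{-1}\Lambda_1\cdot(U_1-U_2)$, and the same is true with the indices interchanged. Hence
$$
-D\Lambda\cdot D\Dt^\theta U\le\theta^{-1}\D-\sum_{i=1}^2\Lambda_i\cdot\Dt^\theta U_i.
$$
These two inequalities yield \eqref{1.comp2}.
\end{proof}

We now turn to the tangential directions. A vector field $X\in C^\infty(\bar\Omega;\R^n)$ will be called \emph{admissible} if $\divv X=0$ in $\Omega$ and $X\cdot\nu=0$ on $\partial\Omega$. Its flow $\Phi_h$, $|h|\le1$, preserves $\Omega$, each component of $\partial\Omega$, and the volume. Thus the operators $T_h\varphi:=\varphi\circ\Phi_h$ are unitary in $L^2(\Omega)$ and map $V$ into itself. Until the end of this section, $D_h:=T_h-I$. We have
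\begin{equation}\label{1.diff}
\|D_h\varphi\|\le C|h|\,\|\varphi\|_{H^1},\qquad \|D_{-h}D_h\varphi\|\le Ch^2\|\varphi\|_{H^2}.
\end{equation}

\begin{lemma}\label{Lem.comm}
Let $X$ be admissible, and let $\tau\in L^2(\Omega;\mathbb S)$, $\tau_*\in H^2(\Omega;\mathbb S)$ satisfy $(\tau-\tau_*,e(\varphi))=0$ for all $\varphi\in V$. Then, for almost all $t$,
$$
|(D_h\tau,D_he(v))|\le C|h|\,\|D_h\tau\|+Ch^2(\|\tau\|+\|\tau_*\|_{H^2}).
$$
\end{lemma}
\begin{proof}
Let $\Sigma:=\tau-\tau_*$. We split
$$
(D_h\tau,D_he(v))=(D_h\tau,D_he(v_*))+(D_{-h}D_h\tau_*,e(w))+(D_h\Sigma,D_he(w)).
$$
The first two terms are estimated by \eqref{1.diff} and Lemma \ref{Lem.en}. Since $\Sigma$ is symmetric and $(\Sigma,\Nx w)=0$, the third one equals
$$
-(T_h\Sigma,\Nx w)-(T_{-h}\Sigma,\Nx w).
$$
Taking $\varphi=T_{-h}w$ and changing variables, we find that $(T_h\Sigma,\Nx w(\Nx\Phi_h)^{-1})=0$. Here $(\Nx\Phi_h)^{-1}=I-h\Nx X+O(h^2)$, so
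$$
(T_h\Sigma,\Nx w)=h(T_h\Sigma,\Nx w\Nx X)+O(h^2)\|\Sigma\|.
$$
Adding the same identity for $-h$, we obtain
$$
|(D_h\Sigma,D_he(w))|\le C|h|\,\|T_h\Sigma-T_{-h}\Sigma\|+Ch^2\|\Sigma\|.
$$
It remains to note that $\|T_h\Sigma-T_{-h}\Sigma\|\le2\|D_h\Sigma\|\le2\|D_h\tau\|+C|h|\,\|\tau_*\|_{H^1}$.
\end{proof}

The tangential estimates are collected in the next theorem.

\begin{theorem}\label{Th.tan}
For every admissible field $X$,
\begin{equation}\label{1.tan}
\sup_{t\in[0,T]}\|D_hU(t)\|\le C|h|,\qquad \int_0^T\|D_h\Dt U\|^2\,dt\le C|h|.
\end{equation}
\end{theorem}
\begin{proof}
We integrate \eqref{1.comp1} with $\Phi=\Phi_h$ over $\Omega$ and apply Lemma \ref{Lem.comm} with $\tau=\sigma$, $\tau_*=\sigma_*$:
$$
\frac12\frac d{dt}\int_\Omega|D_hU|_\A^2\,dx+\int_\Omega\D\,dx\le C\|D_hU\|^2+Ch^2.
$$
Since $U_0\in H^1(\Omega)$, the Gronwall inequality gives the first estimate in \eqref{1.tan}, together with $\int_Q\D\le Ch^2$.

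Next, we integrate \eqref{1.comp2} over $Q$ and apply Lemma \ref{Lem.comm} with $\tau=\Dt^\theta\sigma$, $\tau_*=\Dt^\theta\sigma_*$. These functions are bounded in $L^2(\Omega)$ and $H^2(\Omega)$, respectively, uniformly in $t$ and $\theta$. Using also Lemma \ref{Lem.time}, we get
$$
\int_0^T\|D_h\Dt U\|^2\,dt\le C(|h|+\theta^{-1}h^2+\theta),
$$
and we take $\theta=|h|$.
\end{proof}

The equilibrium equation now gives a full derivative of the normal stress.

\begin{corollary}\label{Cor.trac}
For all $t\in[0,T]$, we have $\|\sigma(t)\Nx\tilde d\|_{H^1}\le C$.
\end{corollary}
\begin{proof}
The fields $X_{jk}:=\partial_j\tilde d\,e_k-\partial_k\tilde d\,e_j$ are admissible, so $\|X_{jk}\cdot\Nx\sigma\|\le C$ by \eqref{1.tan}. On the other hand, in the sense of distributions,
$$
\partial_k(\sigma\Nx\tilde d)_i=\sum_j\big(X_{jk}\cdot\Nx\sigma_{ij}+\sigma_{ij}\,\partial_j\partial_k\tilde d\big)-f_i\,\partial_k\tilde d.\qedhere
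$$
\end{proof}

\section{Regularity up to the boundary}\label{s2}

We begin with the boundary layer estimate. Its proof uses the following weighted Korn inequality \cite{DRS}: if $\Omega$ is a bounded Lipschitz domain and $\omega$ is a Muckenhoupt $A_2$ weight on $\R^n$, then for every vector field $\varphi$ with $\int_\Omega\omega|\Nx\varphi|^2<\infty$ there is a constant matrix $M$ such that
$$
\int_\Omega\omega|\Nx\varphi-M|^2\,dx\le C\int_\Omega\omega|e(\varphi)|^2\,dx,
$$
where $C$ depends only on $\Omega$ and on the $A_2$ constant of $\omega$.

We apply it to $\omega=(d+\delta)^{-2a}$ with $0<a<1/2$ and $0<\delta<1$. On a ball of radius $R$ centered at $x_0$, the mean values of $\omega^{\pm1}$ are comparable to $(R+\delta+d(x_0))^{\mp2a}$. Hence the $A_2$ constant is bounded independently of $\delta$. Moreover, $\omega\ge c>0$ in $\Omega$ and $\int_\Omega\omega\le C$. This allows us to estimate $M$, and we obtain
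\begin{equation}\label{2.korn}
\int_\Omega\omega|\Nx\varphi|^2\,dx\le C\int_\Omega\omega|e(\varphi)|^2\,dx+C\|\Nx\varphi\|^2,\qquad\varphi\in H^1(\Omega;\R^n).
\end{equation}

\begin{proposition}\label{Prop.layer}
For every $a\in(0,1/2)$,
\begin{equation}\label{2.hardy}
\int_Qd^{-2a}\big(|\Nx v|^2+|\Dt U|^2\big)\,dx\,dt<\infty.
\end{equation}
In particular,
\begin{equation}\label{2.layer}
\int_0^T\int_{\Omega\setminus\Omega_\rho}\big(|\Nx v|^2+|\Dt U|^2\big)\,dx\,dt\le C\rho^{2a},\qquad\rho>0.
\end{equation}
\end{proposition}
\begin{proof}
Let $\omega=(d+\delta)^{-2a}$ and $I_\delta:=\int_Q\omega|\Nx v|^2<\infty$. By \eqref{1.point} and monotone convergence, it suffices to bound $I_\delta$ independently of $\delta$. Since the traces of $v$ on the surfaces $\partial\Omega_\rho$, $\rho\le\rho_0$, are uniformly bounded in $L^2$, and $2a<1$, we have
\begin{equation}\label{2.low}
\int_\Omega\omega|v|^2\,dx\le C\|v\|_{H^1}^2\le C.
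\end{equation}

Let $O$ be a neighborhood of a boundary point in which, after a rotation, $\Omega$ is given by $x_n>\psi(x')$, and let $\zeta\in C_0^\infty(O)$. We straighten the boundary by the volume preserving map $y=\Psi(x):=(x',x_n-\psi(x'))$ and consider
$$
P:=\zeta\,\Dt\sigma\,(\Nx\Psi)^T,\qquad W:=\zeta v
$$
as functions of $y\in\R^n_+$, extended by zero. The Piola identity gives
$$
\divv_yP=-\zeta\Dt f+\Dt\sigma\Nx_x\zeta,
$$
so $\divv_yP$ is bounded in $L^2(\R^n_+)$ uniformly in $t$. Also,
\begin{equation}\label{2.prod}
P:\Nx_yW=\zeta^2\Dt\sigma:e(v)+\zeta\,\Dt\sigma:(v\otimes\Nx_x\zeta).
\end{equation}

We next check that $P$ has almost half of a tangential derivative. Take $\tilde\zeta\in C_0^\infty(O)$ equal to one near the support of $\zeta$, and let $\varrho:=\tilde\zeta\,(x_n-\psi(x'))$. For $j<n$, the field $\partial_n\varrho\,e_j-\partial_j\varrho\,e_n$ is admissible. Near the support of $\zeta$, its flow is the translation in the variable $y_j$. Thus, by Theorem \ref{Th.tan} and Lemma \ref{Lem.en},
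$$
\int_0^T\|P(\cdot+he_j)-P\|_{L^2(\R^n_+)}^2\,dt\le C\min\{|h|,1\},\qquad h\in\R.
$$
We multiply this by $|h|^{-1-2a}$, integrate in $h$ and use the Plancherel theorem. As $0<2a<1$, this gives $\int_0^T\|P\|_a^2\,dt\le C$, where $\|\cdot\|_a$ is the tangential Sobolev norm \eqref{A.norm}.

On the support of $\zeta$, the weight $\omega$ is comparable to $\tilde\omega:=(y_n+\delta)^{-2a}$, uniformly in $\delta$. Therefore, \eqref{1.point} and \eqref{2.prod} imply
$$
\int_\Omega\omega\zeta^2|e(v)|^2\,dx\le C\int_{\R^n_+}\tilde\omega\,P:\Nx_yW\,dy+C\int_\Omega\omega|\Nx v|\,|v|\,dx.
$$
We estimate the first integral on the right by Theorem \ref{Th.A} of the Appendix, and the second one by the Young inequality. Since $|P|+|\Nx_yW|\le C(|\Nx v|+|v|)$, the bound \eqref{2.low} shows that, for every $\eb>0$,
$$
\int_Q\omega\zeta^2|e(v)|^2\,dx\,dt\le\eb I_\delta+C_\eb.
$$

Finally, we choose finitely many such functions $\zeta_i$ with $\sum_i\zeta_i^2\ge1$ near $\partial\Omega$. Away from the boundary, $\omega$ is bounded. So \eqref{2.korn} yields $I_\delta\le C\eb I_\delta+C_\eb$, where $C$ does not depend on $\eb$. Taking $\eb$ small, we conclude that $I_\delta\le C$.
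\end{proof}

Having \eqref{2.layer}, we can differentiate in all directions. In the rest of the paper, $D_h\varphi:=\varphi(\cdot+h)-\varphi$ with $h\in\R^n$.

\begin{lemma}\label{Lem.norm}
Let $1/3<a<1/2$, $0<\rho\le\rho_0$ and $0<|h|\le\rho/4$. Then
\begin{align}
\sup_{t\in[0,T]}\|D_hU(t)\|_{L^2(\Omega_\rho)}^2&\le C|h|^2\rho^{a-1},\label{2.n1}\\
\int_0^T\|D_h\Dt U\|_{L^2(\Omega_\rho)}^2\,dt&\le C|h|\,\rho^{(a-1)/2}.\label{2.n2}
\end{align}
\end{lemma}
\begin{proof}
Let $\phi$ be a smooth function of $d$ such that $0\le\phi\le1$, $\phi=0$ for $d\le\rho/2$, $\phi=1$ for $d\ge\rho$, and $|\phi'|\le C/\rho$. Put $S:=\{\rho/2<d<\rho\}$ and $S':=\Omega\setminus\Omega_{2\rho}$. For $x\in S$, the segment $[x,x+h]$ lies in $S'$. Hence, for any $\tau\in L^2(\Omega;\mathbb S)$ with $\divv\tau\in L^2(\Omega)$, integration by parts gives
\begin{multline}\label{2.parts}
\Big|\int_\Omega\phi\,D_h\tau:D_he(v)\,dx\Big|\le C|h|\,\|D_h\divv\tau\|_{L^2(\Omega_{\rho/2})}\\
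+C\frac{|h|}\rho\,\|(D_h\tau)\Nx d\|_{L^2(S)}\|\Nx v\|_{L^2(S')}.
\end{multline}

We first take $\tau=\sigma$. Then $\|D_h\divv\sigma\|_{L^2(\Omega_{\rho/2})}\le C|h|\,\|f\|_{H^1}$. Furthermore,
$$
(D_h\sigma)\Nx d=D_h(\sigma\Nx d)-\sigma(\cdot+h)D_h\Nx d,
$$
so $\|(D_h\sigma)\Nx d\|_{L^2(S)}\le C|h|$ by Corollary \ref{Cor.trac}. We multiply \eqref{1.comp1}, with $\Phi(x)=x+h$, by $\phi$ and integrate. By \eqref{2.parts} and \eqref{2.layer},
\begin{multline}\label{2.diss}
\sup_{t\in[0,T]}\int_\Omega\phi|D_hU|^2\,dx+\int_Q\phi\,\D\,dx\,dt\\
\le C|h|^2\Big(1+\frac1\rho\int_0^T\|\Nx v\|_{L^2(S')}\,dt\Big)\le C|h|^2\rho^{a-1}.
\end{multline}
This proves \eqref{2.n1}.

Now we take $\tau=\Dt^\theta\sigma$. Its divergence $-\Dt^\theta f$ is bounded in $L^2(\Omega)$. By \eqref{1.jen} and \eqref{2.layer}, the norms of $\Dt^\theta\sigma$ and $\Nx v$ in $L^2(S'\times(0,T))$ are at most $C\rho^a$. So the time integral of \eqref{2.parts} does not exceed $C|h|\rho^{2a-1}$. Multiplying \eqref{1.comp2} by $\phi$ and using \eqref{2.diss} and Lemma \ref{Lem.time}, we arrive at
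$$
\int_Q\phi|D_h\Dt U|^2\,dx\,dt\le C\big(|h|\rho^{2a-1}+\theta^{-1}|h|^2\rho^{a-1}+\theta\big).
$$
We choose $\theta=|h|\rho^{(a-1)/2}$. Since $2a-1>(a-1)/2$ and $\rho<1$, this gives \eqref{2.n2}.
\end{proof}

The main result of the paper follows from this lemma.

\begin{theorem}\label{Th.main}
Let \eqref{0.hard} and \eqref{0.data} hold, and let $(U,v)$ be a weak solution of \eqref{0.eq}. Then
\begin{equation}\label{2.weight}
\sup_{t\in[0,T]}\int_\Omega d^{\gamma}|\Nx U(t)|^2\,dx<\infty\quad\text{for every }\gamma>1/2.
\end{equation}
Moreover,
\begin{itemize}
\item[1)] $U\in L^\infty(0,T;W^{1,r}(\Omega))$ for $1\le r<4/3$;
\item[2)] $U\in L^\infty(0,T;H^s(\Omega))$ for $0<s<3/4$;
\item[3)] $\Dt U\in L^2(0,T;H^s(\Omega))$ for $0<s<2/5$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $1/3<a<1/2$. Letting $h\to0$ in \eqref{2.n1}, we see that $U(t)\in H^1_{loc}(\Omega)$ and
\begin{equation}\label{2.grad}
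\|\Nx U(t)\|_{L^2(\Omega_\rho)}^2\le C\rho^{a-1},\qquad0<\rho\le\rho_0.
\end{equation}
Summation over the layers $\Omega_{\rho/2}\setminus\Omega_\rho$ with $\rho=2^{-j}\rho_0$ gives \eqref{2.weight} for $\gamma>1-a$. Since $a$ can be taken arbitrarily close to $1/2$, the estimate \eqref{2.weight} is proved.

By the H\"older inequality,
$$
\int_\Omega|\Nx U|^r\,dx\le\Big(\int_\Omega d^\gamma|\Nx U|^2\,dx\Big)^{r/2}\Big(\int_\Omega d^{-\gamma r/(2-r)}\,dx\Big)^{1-r/2}.
$$
The last integral is finite if $r<2/(1+\gamma)$, which proves 1).

To prove 2), let $G_\rho$ be the flow of the inward pointing field $\Nx\tilde d$. For small $\rho>0$, it maps $\Omega$ into $\Omega_\rho$, and the derivatives of $G_\rho$ and $G_\rho^{-1}$ are uniformly bounded. Hence, by \eqref{2.grad},
\begin{gather*}
\|U\circ G_\rho\|_{H^1}\le C\rho^{(a-1)/2},\\
\|U\circ G_\rho-U\|\le C\int_0^\rho\|\Nx U\|_{L^2(\Omega_{\rho'})}\,d\rho'\le C\rho^{(a+1)/2}.
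\end{gather*}
This means that $U(t)$ is bounded in the real interpolation space $(L^2,H^1)_{(a+1)/2,\infty}$, which is embedded in $H^s(\Omega)$ for $s<(a+1)/2$.

Finally, for small $|h|$, put $\rho:=|h|^{2/(3a+1)}$. Since $a>1/3$, we have $4|h|\le\rho\le\rho_0$. We use \eqref{2.n2} in $\Omega_\rho$ and \eqref{2.layer} in the rest of the domain:
$$
\int_0^T\int_{\Omega\cap(\Omega-h)}|D_h\Dt U|^2\,dx\,dt\le C\big(|h|\rho^{(a-1)/2}+\rho^{2a}\big)\le C|h|^{4a/(3a+1)}.
$$
Thus the Slobodeckij seminorm of order $s$ of $\Dt U$ is square integrable in time if $s<2a/(3a+1)$. Letting $a\to1/2$, we obtain 3).
\end{proof}

\begin{remark}
The restriction $a<1/2$ in Proposition \ref{Prop.layer} cannot be removed, since \eqref{2.hardy} fails for $a=1/2$ even for smooth, purely elastic solutions. So any improvement of \eqref{2.weight} along these lines has to use a cancellation in the flux term of \eqref{2.parts}. Note also that perfect plasticity, where \eqref{0.hard} fails, is not covered.
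\end{remark}

\section{The kinematic and isotropic hardening models}\label{s3}

We now write \eqref{0.kin} and \eqref{0.iso} in the form \eqref{0.eq} and deduce the regularity of the displacement $u(t)=u(0)+\int_0^tv\,dt'$. Both models are supplemented by the equilibrium equation and the boundary conditions from \eqref{0.eq}, with $f,g,v_D$ as in \eqref{0.data}. Recall that
\begin{equation}\label{3.second}
\partial_j\partial_ku_i=\partial_je_{ik}(u)+\partial_ke_{ij}(u)-\partial_ie_{jk}(u).
\end{equation}

For kinematic hardening, we set
$$
\chi:=-Lz,\qquad\A:=\operatorname{diag}(\mathbb C^{-1},L^{-1}),\qquad\K:=\{(\sigma,\chi):\ B^T\sigma+\chi\in K\}.
$$
The normal cone $N_\K(\sigma,\chi)$ consists of the pairs $(B\mu,\mu)$ with $\mu\in N_K(B^T\sigma+\chi)$. So \eqref{0.hard} holds, and \eqref{0.kin} gives \eqref{1.flow} with $\Lambda=(B\Dt z,\Dt z)$.

\begin{corollary}\label{Cor.kin}
Let $u(0)\in H^2(\Omega)$ and $z(0)\in H^1(\Omega)$. Then Theorem \ref{Th.main} applies to the weak solution of \eqref{0.kin}. In addition, for all $r<4/3$, $s<3/4$ and $s'<2/5$,
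$$
u\in L^\infty(0,T;W^{2,r}(\Omega)\cap H^{1+s}(\Omega)),\qquad\Dt u\in L^2(0,T;H^{1+s'}(\Omega)).
$$
\end{corollary}
\begin{proof}
The strain $e(u)=\mathbb C^{-1}\sigma-BL^{-1}\chi$ is a linear function of $U$, so it has the regularity stated in Theorem \ref{Th.main}. The $W^{2,r}$-estimate follows from \eqref{3.second}.

For $\tau\in L^2(\Omega;\mathbb S)$, let $\mathcal R\tau$ be the vector field, orthogonal to the rigid motions, which satisfies $(e(\mathcal R\tau),e(\varphi))=(\tau,e(\varphi))$ for all $\varphi\in H^1(\Omega;\R^n)$. The operator $\mathcal R$ maps $L^2$ to $H^1$ and $H^1$ to $H^2$. By interpolation, it maps $H^s$ to $H^{1+s}$ for $0<s<1$. Since $\mathcal Re(u)$ differs from $u$ by a rigid motion, the remaining assertions follow.
\end{proof}

For isotropic hardening, $N=1$ and
$$
\A:=\operatorname{diag}(\mathbb C^{-1},H^{-1}),\qquad\K:=\{(\sigma,\chi):\ |\sigma^D|\le\kappa+\chi\}.
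$$
Now \eqref{0.hard} holds with $C_0=1$, and $\Lambda=(\Dt p,-\lambda)$. The plastic strain is no longer a function of $U$, and we need Proposition \ref{Prop.layer} once more in order to estimate it.

\begin{corollary}\label{Cor.iso}
Let $u(0)\in H^2(\Omega)$, $p(0),\chi(0)\in H^1(\Omega)$ and $\chi(0)\ge0$. Then Theorem \ref{Th.main} applies to the weak solution of \eqref{0.iso}. In addition,
$$
p\in L^\infty(0,T;W^{1,1}(\Omega)),\qquad u\in L^\infty(0,T;W^{2,1}(\Omega)).
$$
\end{corollary}
\begin{proof}
The function $\chi$ is nondecreasing in time, hence nonnegative. Therefore, $Z:=\sigma^D/(\kappa+\chi)$ satisfies
$$
|Z|\le1,\qquad|\Dt Z|\le C|\Dt U|,\qquad|\Nx Z|\le C|\Nx U|,\qquad H\Dt p=Z\,\Dt\chi.
$$
We take a spatial difference quotient of the last equation, integrate by parts in time, and pass to the limit in $L^1_{loc}(\Omega)$. This is legitimate because $\chi$ and $Z$ belong to $H^1(0,T;L^2(\Omega))$ and are bounded in $H^1_{loc}(\Omega)$ uniformly in $t$. The result is
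$$
H\partial_kp(t)=H\partial_kp(0)+\big[Z\,\partial_k\chi\big]_0^t+\int_0^t\big(\Dt\chi\,\partial_kZ-\Dt Z\,\partial_k\chi\big)\,dt'.
$$
Consequently,
$$
\|\Nx p(t)\|_{L^1(\Omega)}\le C+C\|d^{-1/3}\Dt U\|_{L^2(Q)}\|d^{1/3}\Nx U\|_{L^2(Q)}.
$$
The right-hand side is finite by \eqref{2.hardy} and \eqref{2.weight}. It remains to use $e(u)=\mathbb C^{-1}\sigma+p$ and \eqref{3.second}.
\end{proof}

\section{Appendix: A weighted estimate in the half-space}\label{s4}

Here we prove the inequality used in Proposition \ref{Prop.layer}. We write the points of $\R^n_+$ as $(y',y)$ with $y>0$, denote by a hat the Fourier transform in $y'$, and set
\begin{equation}\label{A.norm}
\|P\|_a^2:=\int_0^\infty\int_{\R^{n-1}}(1+|\xi|)^{2a}|\hat P(\xi,y)|^2\,d\xi\,dy.
\end{equation}
The divergence of a matrix field is taken row by row.

\begin{theorem}\label{Th.A}
Let $0<a<1/2$ and $\eb>0$. There is a constant $C_\eb$ with the following property. If $\omega(y)=(y+\delta)^{-2a}$ with $\delta>0$, $W\in H^1(\R^n_+;\R^n)$, $\|P\|_a<\infty$ and $q:=\divv P\in L^2(\R^n_+)$, then
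\begin{equation}\label{A.main}
\Big|\int_{\R^n_+}\omega\,P:\Nx W\Big|\le\eb\int_{\R^n_+}\omega\big(|P|^2+|\Nx W|^2\big)+C_\eb\big(\|P\|_a^2+\|q\|_{L^2}^2\big).
\end{equation}
\end{theorem}

No boundary conditions are imposed on $P$ or $W$. The point is that every term of $P:\Nx W$ contains either the normal component of $P$ or a tangential derivative of $W$, and the normal derivatives of these quantities can be expressed through tangential ones.

\begin{proof}
By the Plancherel theorem, we may work with a fixed frequency $\xi$. Let $k:=1+|\xi|$ and
\begin{gather*}
F(y):=|\hat P|+|\widehat{\Nx W}|,\qquad E(y):=(\hat Pe_n,\,i\xi_1\hat W,\dots,i\xi_{n-1}\hat W),\\
J:=\int_0^\infty\omega F^2\,dy,\qquad J_0:=\int_0^\infty|\hat q|^2\,dy.
\end{gather*}
Using $\partial_y\hat Pe_n=\hat q-\sum_{j<n}i\xi_j\hat Pe_j$, we see that
\begin{equation}\label{A.good}
|E|\le F,\qquad|\partial_yE|\le kF+|\hat q|,\qquad\big|\hat P:\overline{\widehat{\Nx W}}\big|\le|E|F.
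\end{equation}
We fix a small $\beta\in(0,1)$ and split the integral in $y$ at $y=\beta/k$.

\smallskip
\noindent{\bf Step 1: The trace estimate.}
By \eqref{A.good},
$$
\sup_{0<y<1/k}|E|\le k\int_0^{1/k}|E|\,dy+\int_0^{1/k}|\partial_yE|\,dy\le2k\int_0^{1/k}F\,dy+\int_0^{1/k}|\hat q|\,dy.
$$
The weight is decreasing, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{A.trace}
\sup_{0<y<1/k}|E|^2\le\frac{8k}{\omega(1/k)}\,J+\frac2k\,J_0.
\end{equation}

\noindent{\bf Step 2: The region $y<\beta/k$.}
For $y\le1/k$, we have $y+\delta\ge ky(k^{-1}+\delta)$, that is, $\omega(y)\le(ky)^{-2a}\omega(1/k)$. Therefore,
$$
\int_0^{\beta/k}\omega\,dy\le\frac{\beta^{1-2a}}{1-2a}\,\frac{\omega(1/k)}k.
$$
Since $\omega(1/k)\le k^{2a}\le k^2$, it follows from \eqref{A.trace} that
$$
\int_0^{\beta/k}\omega|E|^2\,dy\le C\beta^{1-2a}(J+J_0).
$$
By \eqref{A.good} and the Cauchy--Schwarz inequality,
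\begin{equation}\label{A.in}
\int_0^{\beta/k}\omega\,\big|\hat P:\overline{\widehat{\Nx W}}\big|\,dy\le C\beta^{1/2-a}(J+J_0),
\end{equation}
where $C$ depends only on $a$.

\smallskip
\noindent{\bf Step 3: The region $y>\beta/k$ and conclusion.}
In this region $\omega\le(k/\beta)^{2a}$, and the Young inequality gives
\begin{equation}\label{A.out}
\int_{\beta/k}^\infty\omega|\hat P|\,|\widehat{\Nx W}|\,dy\le\beta J+\beta^{-1-2a}k^{2a}\int_0^\infty|\hat P|^2\,dy.
\end{equation}
We add \eqref{A.in} and \eqref{A.out} and integrate with respect to $\xi$. As $a<1/2$, the coefficient of $J$ can be made arbitrarily small by the choice of $\beta$, independently of $\xi$ and $\delta$. This proves \eqref{A.main}.
\end{proof}

\end{document}
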